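\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\K}{\Bbbk}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\sltwo}{\mathfrak{sl}_2}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\del}{\partial}
\newcommand{\pr}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tor}{tor}
\DeclareMathOperator{\Tor}{Tor}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
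\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Quantum differential operators on flag manifolds]
{Quantum differential operators on quantized enveloping algebras
and flag manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the quantum differential operators, in the sense of Lunts and
Rosenberg, on the nilpotent part $U_q(\n)$ of a quantized enveloping algebra
and on the quantized flag manifold. Here $q$ is transcendental and $\g$ is any
semisimple Lie algebra with no factor $\sltwo$. In the first case the algebra
of operators is generated by the $q$-boson algebra, the grading automorphisms
and the Euler derivations, and it is a simple right and left Noetherian domain.
In the second case the sheaf of operators is a skew polynomial extension, by
Euler derivations, of the smaller sheaf introduced by Tanisaki. It follows that
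the Beilinson--Bernstein conjecture of Lunts and Rosenberg is false in its
original form, and that it becomes true when the central factor of $U_q(\g)$ is
replaced by an explicit Noetherian skew polynomial extension.
\end{abstract}

\maketitle

\section{Introduction}

An algebra of differential operators on a quantum algebra $C$ can be obtained
in two ways. One is to take the algebra generated by the operators that are at
hand, such as multiplications, skew derivations and the action of a quantum
group. The other is to apply the intrinsic definition of Lunts and Rosenberg
\cite{LR1}, which produces an algebra $D_q(C)$ but gives no indication of its
size. The two have been compared for polynomial algebras and the quantum plane
by Iyer and McCune \cite{IM1,IM2}. Iyer and Jordan \cite{IJ} proved that
$D_q(\K[x])$ is Noetherian and that, for generic quantum $n$-space with
$n\geq3$, the intrinsic algebra is a skew group algebra over a quantized Weyl
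algebra. In all these examples the generators of $C$ commute up to scalars. The
definition, however, was designed for the quantized flag manifold \cite{LR2},
and there, to our knowledge, the comparison has not been made in any rank above
one. We make it here, for transcendental $q$ and for every semisimple Lie
algebra $\g$ with no simple factor $\sltwo$. Let $\ell$ be the rank of $\g$.

We begin with $R=U_q(\n)$, the coordinate algebra of the big cell. Left
multiplications and skew derivations generate the $q$-boson algebra, or quantum
Weyl algebra, of Kashiwara \cite{Ka} and Joseph \cite{Jo1}. We show in
Theorem~\ref{thm:R} that $D_q(R)$ is obtained from it by adjoining the grading
automorphisms and $\ell$ Euler derivations, and in Theorem~\ref{thm:noeth} that
$D_q(R)$ is a simple right and left Noetherian domain. The first statement
fails whenever $\g$ has a factor $\sltwo$. Thus the additional operators found
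on $\K[x]$ in \cite{IM1} are peculiar to rank one.

We then turn to the homogeneous coordinate algebra $A$ of the quantized flag
manifold. Lunts and Rosenberg conjectured that the global sections of the sheaf
given by $D_q(A)$, twisted by a weight $\lambda$, form the central factor
$U/J_\lambda$ of $U=U_q(\g)$, and that for dominant $\lambda$ the modules over
this sheaf are equivalent to $U/J_\lambda$-modules. Tanisaki \cite{T1}
commented on the difficulty of finding the size of $D_q(A)$. He replaced it by
an explicit subalgebra $D$, which he described as possibly smaller, and proved
the Beilinson--Bernstein correspondence for $D$. Later work has used $D$, whose
local structure is described in \cite{T2}, or the equivariant construction of
Backelin and Kremnizer \cite{BK}. In Theorem~\ref{thm:A} we prove that, as
sheaves on the quantized flag manifold,
\[
D_q(A)=D\otimes\K[h_1,\dots,h_\ell,d_1,\dots,d_\ell],
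\]
where the $h_i$ and $d_i$ are the Euler derivations for the weight and the
degree. This settles the conjectures (Theorem~\ref{thm:BB}). They are false as
stated, and for dominant $\lambda$ the category of Lunts and Rosenberg is the
category of modules over a Noetherian skew polynomial ring in $2\ell$
indeterminates over $U/J_\lambda$. Some discrepancy is to be expected, since
derivations are quantum differential operators, and one was noticed for the
projective line in \cite{IM1}. The substance of the theorem is that the Euler
derivations account for all of it.

The method is to prove a Poincar\'e lemma: every derivation from $R$ to the
proposed algebra of operators is inner. Derivations from $R$ to itself were
found by Launois, Lopes and Oppong \cite{LLO} using cluster algebras, but
operators of all orders need a different approach. We use the coproduct of $R$
to pass from bimodules to adjoint modules, a familiar device for Hopf algebras
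\cite{GK}, and the realization of dual Verma modules on $R$, which goes back to
Joseph and Letzter (see \cite{Jo2}). The problem then becomes one of extending
homomorphisms, defined only in high degrees, from $R$ to a thickened dual Verma
module. The main step, Proposition~\ref{prop:split}, transfers local nilpotence
from one node of the Dynkin diagram to a neighbouring node, in the spirit of
Fernando's work on weight modules \cite{Fe}.

Section~\ref{sec:prelim} collects definitions and standard facts. The extension
theorem is proved in Section~\ref{sec:ext} and applied to $U_q(\n)$ in
Section~\ref{sec:R}. Section~\ref{sec:flag} treats the flag manifold and the
conjectures.

\section{Preliminaries on quantum differential operators and quantum groups}
\label{sec:prelim}

Let $\g$ be a complex semisimple Lie algebra with simple roots
$\alpha_1,\dots,\alpha_\ell$ and fundamental weights
$\varpi_1,\dots,\varpi_\ell$. Write $Q\supset Q^+$ for the root lattice and its
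positive cone, $\Lambda\supset\Lambda^+$ for the weight lattice and its
dominant cone, and $\rho=\sum\varpi_i$. The invariant form is normalized by
$(\alpha,\alpha)=2$ for short roots. Put
$\pr{\nu}{i}=2(\nu,\alpha_i)/(\alpha_i,\alpha_i)$ and
$a_{ij}=\pr{\alpha_j}{i}$. We call $\nu\in\frac12\Lambda$ \emph{dominant} if
every $\pr{\nu}{i}\geq0$. Except in Remark~\ref{rem:sl2} and
Corollary~\ref{cor:simple}, we assume that $\g$ has no factor $\sltwo$, that is,
\begin{equation}\label{hyp}
\text{for every $i$ there exists $j\neq i$ with $a_{ji}<0$.}
\end{equation}
Fix a positive integer $m_0$ with $m_0(\Lambda,\Lambda)\subseteq2\Z$. The base
field $\K$ contains $\Q(q^{1/m_0})$, where $q$ is transcendental over $\Q$, and
$q_i=q^{(\alpha_i,\alpha_i)/2}$.

\subsection{Quantum differential operators (\cite{LR1})}
Let $C$ be a $\Lambda$-graded $\K$-algebra. We always use the bicharacter
$q^{(\mu,\nu)}$, so the grading automorphism $\sigma_\mu$ multiplies elements
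of degree $\nu$ by $q^{(\mu,\nu)}$. An element $a\in C$ is identified with left
multiplication by $a$, which makes $\End_\K(C)$ a $C$-bimodule. Right
multiplication by $a$ is written $r_a$.

Set $D_q^{-1}(C)=0$. For $p\geq0$, let $D_q^p(C)$ be the sub-bimodule generated
by those homogeneous $\theta$ for which there exists $\mu\in\Lambda$ with
\begin{equation}\label{eq:LR}
\theta a-\sigma_\mu(a)\theta\in D_q^{p-1}(C)\quad\text{for all }a\in C.
\end{equation}
The union $D_q(C)$ is an algebra. It contains all left and right
multiplications, all $\sigma_\mu$, and all homogeneous left or right
$\sigma_\mu$-derivations.

\begin{lemma}\label{lem:criterion}
Let $C'$ be $C$ or an Ore localization of $C$ at homogeneous regular elements.
Let $\cA\subseteq\End_\K(C')$ be a subalgebra containing the $\sigma_\mu$ and
all left and right multiplications. Suppose that restriction
$\cA\to\Hom_\K(C,C')$ is injective and that every $\K$-linear derivation
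$C'\to\cA$ is inner. Then every element of $D_q(C)$ is the restriction of an
element of $\cA$.
\end{lemma}
\begin{proof}
Identify $\cA$ with its image in $\Hom_\K(C,C')$. Assume that
$D_q^{p-1}(C)\subseteq\cA$, let $\theta$ satisfy \eqref{eq:LR}, and put
$\theta'=\sigma_{-\mu}\theta$. Then $\delta(a)=\theta'a-a\theta'$ defines a
derivation $C\to\cA$. It extends to $C'$, by the universal property of
localization applied to
$a\mapsto\left(\begin{smallmatrix}a&\delta(a)\\0&a\end{smallmatrix}\right)$.
So $\delta(a)=\phi a-a\phi$ for some $\phi\in\cA$. The map
$\theta'-\phi:C\to C'$ is left $C$-linear and is therefore a right
multiplication. Hence $\theta\in\cA$.
\end{proof}

\subsection{Quantized enveloping algebras}
We follow the conventions of \cite{T1}. The algebra $U$ is generated by $e_i$,
$f_i$ and $k_\mu$ ($\mu\in\Lambda$), with $k_i=k_{\alpha_i}$. The $k_\mu$ span
the group algebra $U^0$ of $\Lambda$, the $e_i$ and the $f_i$ satisfy the
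quantum Serre relations, and
\[
k_\mu e_i=q^{(\mu,\alpha_i)}e_ik_\mu,\quad
k_\mu f_i=q^{-(\mu,\alpha_i)}f_ik_\mu,\quad
[e_i,f_j]=\delta_{ij}\frac{k_i-k_i^{-1}}{q_i-q_i^{-1}}.
\]
The coproduct has $\Delta e_i=e_i\otimes1+k_i\otimes e_i$ and
$\Delta f_i=f_i\otimes k_i^{-1}+1\otimes f_i$. The adjoint action
$\ad(u)y=\sum u_{(1)}yS(u_{(2)})$ therefore satisfies
\begin{equation}\label{eq:ad}
\ad(e_i)y=e_iy-k_iyk_i^{-1}e_i,\qquad \ad(f_i)y=(f_iy-yf_i)k_i.
\end{equation}
Let $U^+$ and $U^-$ be generated by the $e_i$ and the $f_i$ respectively, and
let $U^{\leq0}=U^-U^0$. For $\lambda\in\Lambda^+$, let $V(\lambda)$ be the
simple module with highest weight $\lambda$. For a module $N$ and
$\nu\in\frac12\Lambda$, the \emph{generalized weight space} $N^\nu$ consists of
the vectors killed by a power of each $k_\mu-q^{(\mu,\nu)}$. We use the
following standard facts; see \cite{Ja,Jo2,Lu}.

\begin{enumerate}
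\item[(U1)] Let $v\in N^\nu$ and $s\geq1$. If $f_iv=0=e_i^sv$ and
$\pr{\nu}{i}>0$, then $v=0$. If $e_iv=0=f_i^sv$, then
$k_iv=q^{(\nu,\alpha_i)}v$. These follow from the product formulae for
$f_i^se_i^sv$ and $e_i^sf_i^sv$.
\item[(U2)] A vector of weight in $\frac12\Lambda$ that is killed by a power of
each $e_i$ and each $f_i$ generates a finite direct sum of modules
$V(\lambda)$.
\item[(U3)] Let $\zeta_\lambda$ be the central character of the Verma module
with highest weight $\lambda\in\frac12\Lambda$. By the Harish-Chandra
isomorphism, distinct dominant weights have distinct central characters.
\item[(U4)] For $\gamma\in Q^+$ and $\lambda\in\Lambda^+$ we have
$\dim V(\lambda)_{\lambda-\gamma}\leq\dim U^-_{-\gamma}$, with equality when
all $\pr{\lambda}{i}$ are large.
\item[(U5)] Let $U^e$ be the subalgebra generated by the $e_i$, the $f_ik_i$
and the $k_{2\mu}$. If $u\in U^e$, then $\ad(U)(uk_{-2\eta})$ is
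finite-dimensional for all sufficiently large $\eta\in\Lambda^+$.
\end{enumerate}

\subsection{The $q$-boson algebra}
Let $R=U_q(\n)$ be a copy of $U^-$, with generators $x_i$ corresponding to the
$f_i$. Grade it by $Q^+\subset\Lambda$, giving $x_i$ degree $\alpha_i$, and
write $|a|$ for the degree of a homogeneous element. Let $R_{\geq n}$ be the
sum of the components $R_\beta$ of height at least $n$. On $R$ we write
$\kappa_\mu=\sigma_{-\mu}$, so that $\kappa_\mu(a)=q^{-(\mu,|a|)}a$.

Give $R\otimes R$ the product
$(a\otimes b)(a'\otimes b')=q^{-(|b|,|a'|)}aa'\otimes bb'$. There is a
coassociative algebra homomorphism $R\to R\otimes R$, written
$a\mapsto\sum a_{(1)}\otimes a_{(2)}$, with
$x_i\mapsto x_i\otimes1+1\otimes x_i$. Taking the coefficients of $x_i$ in the
first and second factors gives operators $\del_i$ and $\del_i'$ with
$\del_i(x_j)=\del_i'(x_j)=\delta_{ij}$ and
\begin{equation}\label{eq:leibniz}
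\begin{aligned}
\del_i(ab)&=\del_i(a)b+\kappa_{\alpha_i}(a)\del_i(b),\\
\del_i'(ab)&=\del_i'(a)\kappa_{\alpha_i}(b)+a\del_i'(b).
\end{aligned}
\end{equation}
Each $\del_i'$ commutes with each $\del_j$. An element killed by all the
$\del_i$, or by all the $\del_i'$, is a scalar. The $\del_i$ satisfy the Serre
relations and generate a copy $B^+$ of $U^+$, which consists of the operators
$a\mapsto\sum\xi(a_{(1)})a_{(2)}$ with $\xi$ in the graded dual of $R$. For all
this see \cite[Chapters 1 and 33]{Lu} and \cite[Section 3]{Ka}.

The \emph{$q$-boson algebra} $B\subseteq\End_\K(R)$ is generated by the $x_i$
and the $\del_i$. It is $Q$-graded,
\begin{equation}\label{eq:boson}
\del_jx_i=q^{-(\alpha_i,\alpha_j)}x_i\del_j+\delta_{ij},
\end{equation}
and multiplication $R\otimes B^+\to B$ is bijective \cite{Jo1,T2}. The algebras
$R$ and $B^+$ are iterated skew polynomial rings over $\K$ in homogeneous root
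vectors \cite[Chapter I.6]{BG}. If $B$ is filtered by height in $B^+$ then, by
\eqref{eq:boson}, the associated graded ring is again an iterated skew
polynomial ring. Hence $B$ is a right and left Noetherian domain.

\section{An extension theorem for dual Verma modules}\label{sec:ext}

\subsection{The modules $M(\lambda)$}
\begin{notation}
Let $H=\K[h_1,\dots,h_\ell]$ be the algebra of polynomial functions on
$\Q\otimes Q$, where $h_i(\beta)$ is the coefficient of $\alpha_i$ in $\beta$.
Define translations by $(t_\nu p)(\beta)=p(\beta+\nu)$, and put
$\tau_i=t_{\alpha_i}$. These operators are locally unipotent. For
$\lambda\in\frac12\Lambda$, let $M(\lambda)=R\otimes H$, with
\begin{align}
f_i(b\otimes p)&=x_ib\otimes\tau_i^{-1}p
   -q^{(\alpha_i,2\lambda-|b|)}\,bx_i\otimes p,\label{eq:f}\\
k_\mu(b\otimes p)&=q^{(\mu,\lambda-|b|)}\,b\otimes t_{\mu/2}\,p,\label{eq:k}\\
e_i&=(q_i^{-1}-q_i)^{-1}k_i^{-1}(\del_i\otimes\tau_i).\label{eq:e}
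\end{align}
We regard $U$-modules as $R$-modules, with $x_i$ acting as $f_i$.
\end{notation}

\begin{lemma}\label{lem:M}
These formulae make $M=M(\lambda)$ a $U$-module, with generalized weight spaces
$M^{\lambda-\beta}=R_\beta\otimes H$. Moreover:
\begin{enumerate}
\item each $e_i$ is locally nilpotent on $M$, and $M^\lambda$ is the common
kernel of the $e_i$;
\item $z-\zeta_\lambda(z)$ is locally nilpotent on $M$ for every central
$z\in U$;
\item if $\lambda\in\Lambda^+$, then $1\otimes1$ generates a copy of
$V(\lambda)$ inside $R\otimes1$.
\end{enumerate}
\end{lemma}
\begin{proof}
The operators $b\mapsto x_ib$ satisfy the Serre relations. So do the operators
$b\mapsto q^{-(\alpha_i,|b|)}bx_i$, because those relations are unchanged, up
to sign, by reversal of words. The two families obey the commutation rule of
the $x_i\otimes1$ and the $1\otimes x_i$, and so define an action of
$R\otimes R$. Multiplying them by scalars and translations of $H$ preserves
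these homogeneous relations. The existence of the coproduct now shows that the
$f_i$ satisfy the Serre relations.

In a monomial in the $e_i$, collecting the factors $k_i^{-1}$ produces a scalar
that depends only on the degree of the monomial. So the $e_i$ inherit the Serre
relations from the $\del_i$. By \eqref{eq:leibniz},
\[
\del_jf_i-q^{-(\alpha_i,\alpha_j)}f_i\del_j=\delta_{ij}\tau_i^{-1}(1-k_i^2),
\]
which gives the required value of $[e_j,f_i]$. The other relations are clear,
and so is (1).

The operator $z-\zeta_\lambda(z)$ is locally nilpotent on $M^\lambda$. Given
$v\in M^{\lambda-\beta}$, some power of it therefore kills the
finite-dimensional space $U^+_\beta v$, and by (1) that power kills $v$. This
proves (2). Finally, $R\otimes1$ is a submodule in which only the multiples of
$1\otimes1$ are killed by all the $e_i$. Hence $1\otimes1$ generates a simple
module, proving (3).
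\end{proof}

\subsection{Extensions by torsion modules}
For a $U$-module $N$, let $\tor(N)$ be the set of vectors killed by some
$R_{\geq n}$. It is a submodule, because
$U^-_{\geq n+1}e_i\subseteq U\,U^-_{\geq n}$. Since each $R_{\geq n}$ is a
finitely generated left ideal, $\tor(N/\tor(N))=0$. We call $N$ \emph{torsion}
if $N=\tor(N)$.

\begin{proposition}\label{prop:split}
Let $\lambda\in\frac12\Lambda$ be dominant and let $M=M(\lambda)$. Let
$E\supseteq M$ be a $U$-module that is a sum of generalized weight spaces and
is such that $E/M$ is torsion. Then $E=M+\tor(E)$.
\end{proposition}
\begin{proof}
Let $\bar E=E/\tor(E)$ and let $\bar M$ be the image of $M$ in $\bar E$. Then
$\tor(\bar E)=0$ and $\bar E/\bar M$ is torsion. We must show that
$\bar E=\bar M$.

For each $i$, let $Y_i$ be the span of the elements $\ad(f_i)^s(f_jk_j)$ with
$j\neq i$ and $s\geq0$. We have $\ad(e_i)(f_jk_j)=0$ and, by the Serre
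relations, $\ad(f_i)^{1-a_{ij}}(f_jk_j)=0$. So $Y_i$ is finite-dimensional and
stable under $\ad(e_i)$, $\ad(f_i)$ and $\ad(U^0)$. The same holds for its
powers $Y_i^n$, and $Y_i^n\subseteq U^-_{\geq n}U^0$.

\smallskip\noindent
\textbf{Step 1:} \emph{if $w\in\bar E$ and $Y_iw=0$, then $w=0$.}
The space $N$ of all such vectors is stable under $U^0$ and, by \eqref{eq:ad},
under $f_i$. It is killed by $f_j$ for every $j\neq i$. Let $w\in N$ have
generalized weight $\nu$, and choose $j$ as in \eqref{hyp}. For large $s$ the
vector $f_i^sw$ lies in $\bar M$, so it is killed by a power of $e_j$. It is
also killed by $f_j$, and $\pr{\nu-s\alpha_i}{j}>0$ for large $s$. By (U1),
$f_i^sw=0$ for large $s$. Any monomial of length $s$ in $f_1,\dots,f_\ell$
other than $f_i^s$ kills $w$ as well. Thus $w\in\tor(\bar E)=0$.

\smallskip\noindent
\textbf{Step 2:} \emph{each $e_i$ is locally nilpotent on $\bar E$.}
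Let $v\in\bar E$. As $U^0v$ is finite-dimensional, $Y_i^nv\subseteq\bar M$ for
some $n$, and then $e_i^mY_i^nv=0$ for some $m$. Choose $s$ with
$\ad(e_i)^{s+1}Y_i^n=0$. For a weight vector $y\in Y_i^n$, \eqref{eq:ad} gives
$ye_i\in\K e_iy+\K\ad(e_i)y$. It follows that
\[
Y_i^ne_i^{m+s}v\subseteq\sum_{r=0}^{s}e_i^{m+s-r}Y_i^nv=0.
\]
Applying Step 1 $n$ times, we obtain $e_i^{m+s}v=0$.

\smallskip\noindent
\textbf{Step 3.}
Suppose that $\bar E\neq\bar M$. By Step 2 and (U2), there is a submodule
$E'\subseteq\bar E$ containing $\bar M$ with $E'/\bar M\cong V(\lambda')$ for
some $\lambda'\in\Lambda^+$. If $\lambda'\neq\lambda$ then, by (U3), there is a
central $z$ with $\zeta_{\lambda'}(z)=0\neq\zeta_\lambda(z)$. By
Lemma~\ref{lem:M}(2), $z$ is bijective on $\bar M$. The kernel of $z$ on $E'$
is then a copy of $V(\lambda')$, contradicting $\tor(\bar E)=0$. Therefore
$\lambda'=\lambda$ and, in particular, $\lambda\in\Lambda^+$.

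\smallskip\noindent
\textbf{Step 4.}
Put $n_i=\pr{\lambda}{i}+1$. Lift a highest weight vector of $E'/\bar M$ to
$v\in(E')^\lambda$. Then $e_iv=0$ and $f_i^{n_i}v\in\bar M$ for all $i$. We
shall alter $v$ by elements of $\bar M^\lambda$ until $f_i^{n_i}v=0$ for all
$i$. By \eqref{eq:f},
\begin{equation}\label{eq:string}
f_i(x_i^r\otimes p)
=x_i^{r+1}\otimes\bigl(\tau_i^{-1}-q_i^{2(n_i-1-r)}\bigr)p.
\end{equation}
The operator in parentheses is invertible unless $r=n_i-1$, in which case it is
$\tau_i^{-1}-1$. In particular, $M^{\lambda-n_i\alpha_i}=x_i^{n_i}\otimes H$
contains no nonzero torsion vector, and so embeds in $\bar M$.

Suppose that $f_j^{n_j}v=0$ for all $j<i$, and let $f_i^{n_i}v$ be the image of
$x_i^{n_i}\otimes p$. By (U1), $v$ is an eigenvector of $k_j$ for $j<i$. Hence
so is $x_i^{n_i}\otimes p$, unless it is zero, and \eqref{eq:k} shows that
$p\in\K[h_i,\dots,h_\ell]$. All the operators in \eqref{eq:string} are
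surjective on this polynomial ring, so it contains an element $p'$ with
$f_i^{n_i}(1\otimes p')=x_i^{n_i}\otimes p$. For $j<i$ we have $\tau_jp'=p'$,
whence $f_j^{n_j}(1\otimes p')=0$. After subtracting the image of $1\otimes p'$
from $v$, we have $f_j^{n_j}v=0$ for all $j\leq i$.

We arrive at a vector $v\notin\bar M$ that is killed by all the $e_i$ and all
the $f_i^{n_i}$. By (U1) it is an eigenvector of each $k_i$. Each $k_\mu$ has a
power that is a Laurent monomial in the $k_i$ and $\K$ has characteristic $0$,
so $v$ is a weight vector. By (U2) it is torsion, which is a contradiction.
\end{proof}

\begin{theorem}\label{thm:ext}
Let $\lambda\in\frac12\Lambda$ be dominant, let $\gamma\in Q$, and let
$\Theta:R_{\geq n}\to M(\lambda)$ be a homomorphism of left $R$-modules that
maps each $R_\beta$ into $R_{\beta+\gamma}\otimes H$. Then there exists
$w\in R_\gamma\otimes H$ such that $\Theta(a)=a\cdot w$ for all homogeneous $a$
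of sufficiently large height.
\end{theorem}
\begin{proof}
The translations of $H$ act on $M=M(\lambda)$ by module automorphisms, and
$\Theta$ is determined by its values in height $n$. So the homomorphisms
$t_{\mu/2}\Theta$, for $\mu\in\Lambda$, span a finite-dimensional space $F$.
Make $R\otimes F$ a $U^{\leq0}$-module by
\[
f_i(a\otimes\Theta')=x_ia\otimes\Theta',\qquad
k_\mu(a\otimes\Theta')=q^{(\mu,\lambda-\gamma-|a|)}a\otimes t_{\mu/2}\Theta'.
\]
Evaluation $R_{\geq n}\otimes F\to M$ is then $U^{\leq0}$-linear. As $U$ is a
free right $U^{\leq0}$-module, we obtain $U$-homomorphisms
\[
M\longleftarrow U\otimes_{U^{\leq0}}(R_{\geq n}\otimes F)
\lhook\joinrel\longrightarrow U\otimes_{U^{\leq0}}(R\otimes F).
\]
Their pushout $E$ contains $M$ and is a sum of generalized weight spaces. The
factor $E/M$ is induced from $(R/R_{\geq n})\otimes F$, so it is generated by
torsion vectors and is torsion. The image $v\in E^{\lambda-\gamma}$ of
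$1\otimes1\otimes\Theta$ satisfies $a\cdot v=\Theta(a)$ for $a\in R_{\geq n}$.
By Proposition~\ref{prop:split}, $v-w$ is torsion for some
$w\in M^{\lambda-\gamma}$.
\end{proof}

\section{Quantum differential operators on $U_q(\n)$}\label{sec:R}

\subsection{A subalgebra of $D_q(R)$}
\begin{notation}
Let $p\in H$ act on $R_\beta$ as the scalar $p(\beta)$. The $h_i$ then become
derivations of $R$, which we call \emph{Euler derivations}, and
$px_i=x_i\tau_i(p)$. Let
\[
\cD=\sum_{\mu\in\Lambda}B\kappa_\mu H
\]
be the algebra generated by the $x_i$, $\del_i$, $\kappa_\mu$ and $h_i$. Each
of these lies in $D_q(R)$, so $\cD\subseteq D_q(R)$. For $\mu\in\Lambda$, let
$P_\mu$ be the space $B\otimes H$, graded through $B$, with the $R$-bimodule
structure
\[
x_i(b\otimes p)=x_ib\otimes p,\qquad
(b\otimes p)x_i=q^{-(\mu,\alpha_i)}bx_i\otimes\tau_ip.
\]
Then $b\otimes p\mapsto b\kappa_\mu p$ is a bimodule homomorphism
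$P_\mu\to\cD$.
\end{notation}

Fix $i$ and write $x=x_i$. Iterating the Serre relations and \eqref{eq:boson}
shows that, for each generator $y$ of $B$ and each $n$, there exists $m$ with
$yx^m\in x^nB$ and $x^my\in Bx^n$. So the powers of $x$ form a right and left
Ore set in $B$. Let $T$ be the automorphism $b\mapsto x^{-1}bx$ of the
localization $B_x$. The same relations can be written as
\[
\prod_{s=0}^{-a_{ij}}\bigl(T-q_i^{a_{ij}+2s}\bigr)x_j=0\quad(j\neq i),\qquad
T\del_j=q_i^{-a_{ij}}\del_j+\delta_{ij}x^{-1}.
\]
Each generator of $B_x$ is therefore a sum of eigenvectors of $T$. Taking
products, we find that
\begin{equation}\label{eq:parity}
\begin{gathered}
\text{$T$ is diagonalizable on $B_x$, and its eigenvalues in degree $\gamma$}\\
\text{have the form $q_i^s$ with $s\equiv\pr{\gamma}{i}\bmod2$.}
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:free}
Let $X\subset\Lambda$ be a set of weights that are distinct modulo $2\Lambda$,
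and let $P=\bigoplus_{\mu\in X}P_\mu$. Every nonzero graded sub-bimodule $K$ of
$P$ contains a nonzero element of the form $b\otimes1\in P_\mu$. Consequently
the natural map $P\to\cD$ is injective.
\end{lemma}
\begin{proof}
Fix $i$ and keep the notation above. The subspace $K_x=\bigcup_nx^{-n}K$ of
$\bigoplus_\mu B_x\otimes H$ is stable under $y\mapsto x^{-1}yx$. On the
summand indexed by $\mu$ this locally finite operator is
$q^{-(\mu,\alpha_i)}T\otimes\tau_i$. By \eqref{eq:parity}, its unipotent part
is $1\otimes\tau_i$, which has logarithm $1\otimes\del/\del h_i$, and its
eigenvalues in degree $\gamma$ have the form $q_i^s$ with
$s\equiv\pr{\gamma+\mu}{i}\bmod2$. The subspace $K_x$ is stable under this
logarithm and under the spectral projections.

Let $y\in K$ be homogeneous. Let $y'$ be either $\del y/\del h_i$ or the sum of
the components of $y$ for which $\pr{\mu}{i}$ has a given parity. By what we
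have just seen, $x_i^ny'\in K$ for some $n$. Since $B$ is a domain, repeating
these operations for the various $i$ takes any nonzero $y$ to a nonzero element
of the stated form. Such an element has image $b\kappa_\mu\neq0$ in $\cD$, so
the kernel of $P\to\cD$ is zero.
\end{proof}

\subsection{The algebra $D_q(R)$}
The first part of the next proposition is known in other forms
\cite{Jo1,T1,T2}. It is included because it comes from the same calculation as
the second.

\begin{proposition}\label{prop:inner}
\begin{enumerate}
\item For $\eta\in\Lambda^+$ we have $\kappa_{2\eta}\in B$. For $b\in R_\gamma$
we have $r_b\in B\kappa_{\gamma-2\eta}$ when $\eta\in\Lambda^+$ is sufficiently
large.
\item If $\gamma-\mu$ is dominant, then every derivation $R\to P_\mu$ that is
homogeneous of degree $\gamma$ is inner.
\end{enumerate}
\end{proposition}
\begin{proof}
Fix $\gamma\in Q$ and $\mu\in\Lambda$, and put $\lambda=\frac12(\gamma-\mu)$.
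Let $\cH$ be the span of the homogeneous linear maps $R\to R\otimes H$. It is
an $R$-bimodule under
\[
(x_i\phi)(a)=x_i\phi(a),\qquad
(\phi x_i)(a)=q^{-(\mu,\alpha_i)}\tau_i\phi(x_ia).
\]
It contains $P_\mu$ as a sub-bimodule, with $b\otimes p$ corresponding to
$a\mapsto b(a)\otimes p$. For $\Theta\in\cH$ define
\[
\widehat\Theta(a)=\sum q^{(\mu,|a_{(1)}|)}\,\Theta(a_{(1)})\,a_{(2)}.
\]
Up to a nonzero scalar, $\widehat\Theta(a)$ is $\Theta(a)$ plus terms involving
the values of $\Theta$ in lower heights. So $\Theta\mapsto\widehat\Theta$ is a
degree-preserving bijection of $\cH$. Call $\Theta$ \emph{finite} if it
vanishes on some $R_{\geq n}$. By the description of $B=R\otimes B^+$ in
Section~\ref{sec:prelim}, $\widehat\Theta\in P_\mu$ if and only if $\Theta$ is
finite.

Now let $\Theta$ have degree $\gamma$, and regard it as a map
$R\to M(\lambda)$. The coproduct of $x_ia$ is
$\sum x_ia_{(1)}\otimes a_{(2)}
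+\sum q^{-(\alpha_i,|a_{(1)}|)}a_{(1)}\otimes x_ia_{(2)}$. Also
$-\mu-|a|=2\lambda-\beta$ when $\Theta(a)\in R_\beta\otimes H$. Comparison with
\eqref{eq:f} gives
\begin{equation}\label{eq:transform}
\widehat\Theta x_i-x_i\widehat\Theta=\widehat{\Theta_i},\quad\text{where}\quad
\Theta_i(a)=\tau_i\bigl(\Theta(x_ia)-f_i\Theta(a)\bigr).
\end{equation}

(1) Let $b\in R_\gamma$, and take $\mu=\gamma-2\eta$, so that $\lambda=\eta$.
By Lemma~\ref{lem:M}(3) and (U4), $b\otimes1$ lies in
$V(\eta)\subseteq M(\eta)$ if $\eta$ is large, and for every $\eta\in\Lambda^+$
if $b=1$. The map $\Theta(a)=a\cdot(b\otimes1)$ is then finite, with values in
$R\otimes1$. By \eqref{eq:transform}, the image of $\widehat\Theta$ in
$B\kappa_\mu$ commutes with left multiplications. It sends $1$ to $b$, so it is
$r_b$. For $b=1$ this says that $1\in B\kappa_{-2\eta}$.

(2) Let $\delta$ be such a derivation, and define $\phi\in\cH$ by
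\[
\phi(a)=q^{(\mu,|a|)}\,t_{-|a|}\bigl(\delta(a)(1)\bigr).
\]
Evaluating $\delta(x_ia)=\delta(x_i)a+x_i\delta(a)$ at $1$ shows that
$\phi x_i-x_i\phi=\delta(x_i)$. Write $\phi=\widehat\Theta$. Since
$\delta(x_i)\in P_\mu$, each $\Theta_i$ is finite. This means that $\Theta$ is
a homomorphism of $R$-modules on some $R_{\geq n}$. By Theorem~\ref{thm:ext},
there exists $w\in R_\gamma\otimes H$ such that $\Theta-\Theta_w$ is finite,
where $\Theta_w(a)=a\cdot w$. By \eqref{eq:transform}, $\widehat{\Theta_w}$
commutes with every $x_i$. So $\delta$ is the inner derivation given by
$\phi-\widehat{\Theta_w}\in P_\mu$.
\end{proof}

\begin{notation}
Let $B^e=\sum_{\mu\in\Lambda}B\kappa_{2\mu}$ and
$\cD_0=\sum_{\mu\in\Lambda}B\kappa_\mu$. By Proposition~\ref{prop:inner}(1),
$B^e$ is the localization of $B$ at the normal elements $\kappa_{2\eta}$,
$\eta\in\Lambda^+$. Let $X_0$ be the set of sums of distinct fundamental
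weights. It is a transversal to $2\Lambda$ in $\Lambda$.
\end{notation}

\begin{theorem}\label{thm:R}
Every derivation $R\to\cD$ is inner, and $D_q(R)=\cD$. Moreover,
\begin{equation}\label{eq:basis}
\cD_0=\bigoplus_{\mu\in X_0}B^e\kappa_\mu,
\end{equation}
and $D_q(R)$ is the iterated skew polynomial ring $\cD_0[h_1]\cdots[h_\ell]$,
where $[h_i,\theta]=h_i(\gamma)\theta$ for $\theta$ of degree $\gamma$.
\end{theorem}
\begin{proof}
By Proposition~\ref{prop:inner}(1), $B\kappa_\mu\subseteq B\kappa_{\mu-2\eta}$
for $\eta\in\Lambda^+$. Together with Lemma~\ref{lem:free}, this shows that
$\cD$ is the directed union of the bimodules
$P(\eta)=\bigoplus_{\mu\in X_0}P_{\mu-2\eta}$. The decomposition
\eqref{eq:basis} follows, and so does the fact that the monomials in the $h_i$
are a basis of $\cD$ over $\cD_0$.

As $R$ is finitely generated, a derivation $R\to\cD$ is a finite sum of
homogeneous derivations. One of degree $\gamma$ takes its values in $P(\eta)$
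for all large $\eta$, and we may suppose that $\gamma-\mu+2\eta$ is dominant
for every $\mu\in X_0$. Its components are then inner by
Proposition~\ref{prop:inner}(2). Finally, $\cD$ contains the right
multiplications by Proposition~\ref{prop:inner}(1), so Lemma~\ref{lem:criterion}
gives $D_q(R)\subseteq\cD$.
\end{proof}

\begin{remark}\label{rem:sl2}
Hypothesis \eqref{hyp} was used only in Step 1 of the proof of
Proposition~\ref{prop:split}, but it is necessary. If the node $i$ is isolated,
then $R$ is a polynomial ring in $x_i$ over the subalgebra generated by the
other $x_j$, and $\del/\del x_i\in D_q(R)$. The monomials in the $h_j$ are
still a basis of $\cD$ over $\cD_0$. If $\del/\del x_i$ were in $\cD$, the
equation $x_i\,\del/\del x_i=h_i$ would give $x_i$ a right inverse in $\cD_0$,
which is impossible. So $D_q(R)=\cD$ if and only if $\g$ has no factor
$\sltwo$.
\end{remark}

\subsection{The Noetherian property}
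\begin{theorem}\label{thm:noeth}
The algebra $D_q(R)$ is a simple, right and left Noetherian, domain.
\end{theorem}
\begin{proof}
The algebra $B^e$ is a right and left Noetherian domain, and $\cD_0$ is a
finitely generated $B^e$-module on each side. So $\cD_0$ is right and left
Noetherian, and hence so is $\cD$, by \cite[Theorem 1.2.9]{McCR}.

To see that $\cD$ is a domain it is enough to treat $\cD_0$. Let $C_0=B^e$ and
$C_i=C_{i-1}\oplus C_{i-1}\kappa_{\varpi_i}$, so that $C_\ell=\cD_0$. Suppose
that $C_{i-1}$ is a domain. The powers of $x=x_i$ form an Ore set of regular
elements in $C_i$. By \eqref{eq:parity}, $(C_i)_x$ is graded by $Q\times\Z$,
the $(\gamma,s)$-component being the $q_i^s$-eigenspace of conjugation by $x$
in degree $\gamma$. This component lies in $(C_{i-1})_x$ if
$s\equiv\pr{\gamma}{i}\bmod2$, and in $(C_{i-1})_x\kappa_{\varpi_i}$ otherwise.
A product of nonzero homogeneous elements is therefore nonzero. As $Q\times\Z$
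can be ordered, $C_i$ is a domain.

Let $I$ be a nonzero ideal of $\cD$. It is graded, because it is stable under
commutation with the $h_i$. By Lemma~\ref{lem:free} it contains a nonzero
homogeneous $b\in B$. Write $b=\sum a_su_s$, where the $a_s\in R$ are nonzero
and homogeneous and the $u_s\in B^+$ are homogeneous and linearly independent.
We have $\del_i'\in D_q(R)=\cD$ and, by \eqref{eq:leibniz},
\[
[\del_i',b]\kappa_{-\alpha_i}=\sum_s\epsilon_s\,\del_i'(a_s)u_s,
\qquad\epsilon_s\in\K^*.
\]
Unless all the $a_s$ are scalars, this element of $I$ is nonzero for some $i$.
By induction on the greatest height of the $a_s$, $I$ contains a nonzero
homogeneous $u\in B^+$. Since
$[\del_j,r_{x_i}]=\delta_{ij}\kappa_{\alpha_i}$, each
$[u,r_{x_i}]\kappa_{-\alpha_i}$ is an element of $I\cap B^+$ of smaller height.
If these all vanish, then $u$ is a left multiplication and hence a scalar. It
follows that $1\in I$.
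\end{proof}

\begin{corollary}\label{cor:simple}
For every simple Lie algebra $\g$, the algebra $D_q(U_q(\n))$ is a simple,
right and left Noetherian, domain.
\end{corollary}
\begin{proof}
In rank at least two this is Theorem~\ref{thm:noeth}. In rank one the algebra
is $D_q(\K[x])$, which is a simple domain by \cite{IM1} and is Noetherian by
\cite{IJ}.
\end{proof}

\section{The quantized flag manifold}\label{sec:flag}

\subsection{The homogeneous coordinate algebra (\cite{LR2,T1})}
The algebra $A=\bigoplus_{\xi\in\Lambda^+}A(\xi)$ is a $\Lambda$-graded domain
and a $U$-module algebra, with $A(\xi)\cong V(\xi)$. There are highest weight
vectors $c_\xi\in A(\xi)$ and lowest weight vectors $c'_\xi\in A(\xi)$ such
that $c_\xi c_\eta=c_{\xi+\eta}$ and $c'_\xi c'_\eta=c'_{\xi+\eta}$. We have
$A(\xi)A(\eta)=A(\xi+\eta)$, the left side being a nonzero submodule of the
right. A graded $A$-module is called \emph{$A$-torsion} if each of its elements
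is killed by some $A(\xi)$. Quasi-coherent sheaves on the quantized flag
manifold are, by definition, graded $A$-modules modulo $A$-torsion modules.

\begin{definition}
Let $\Sigma\subseteq\End_\K(A)$ be the span of the $\sigma_\mu$. Tanisaki's
algebra is $D=AU\Sigma$, the algebra generated by left multiplications, the
action of $U$ and $\Sigma$. It is contained in $D_q(A)$; see
\cite[Introduction]{T1}, where $D_q(A)$ is denoted by $\widetilde D$. We put
$D^e=AU^e\Sigma$, so that $D=\sum_{\mu\in X_0}D^ek_\mu$.

Define the \emph{Euler derivations} $h_i$ and $d_i$ of $A$ by letting them act
on the weight space $A(\xi)_{\xi-\beta}$ as $h_i(\beta)$ and $\pr{\xi}{i}$
respectively. They generate a polynomial algebra
$L=\K[h_1,\dots,h_\ell,d_1,\dots,d_\ell]$, and $DL$ is a subalgebra of
$D_q(A)$.
\end{definition}

\subsection{The big cell}
We recall how $R$ arises from $A$; compare \cite{Jo1,T2}. For
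$\psi\in A(\xi)_{\xi-\beta}$ we have
\begin{equation}\label{eq:normal}
c_\eta\psi=q^{(\eta,\beta)}\psi c_\eta.
\end{equation}
Indeed, if $\beta\neq0$ then, by induction on the height of $\beta$, the
difference of the two sides is killed by every $e_i$, and it does not have the
highest weight. Let $A_c$ be the localization of $A$ at the normal elements
$c_\eta$, and define $c_\eta\in A_c$ for all $\eta\in\Lambda$ by
multiplicativity. The $k_\mu$, $\sigma_\mu$, $h_i$ and $d_i$ extend to $A_c$,
and $e_i$ extends to a skew derivation by
$e_i(\psi c_\eta^{-1})=e_i(\psi)c_\eta^{-1}$.

The elements $x_i=f_i(c_{\varpi_i})c_{\varpi_i}^{-1}$ of $A_c(0)$ satisfy
$e_j(x_i)=\delta_{ij}$. On $A_c(0)$ the operator $e_i$ obeys the Leibniz rule
\eqref{eq:leibniz} of $\del_i$, and only scalars are killed by all the $e_i$.
By induction on height, a homogeneous polynomial in the $x_i$ therefore
vanishes in $A_c(0)$ if and only if it vanishes in $R$. By (U4), $A_c(0)=R$.

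Identify $R\otimes\K\Lambda$ with $A_c$ by $a\otimes\xi\mapsto ac_\xi$. Let
$s_\eta$ be the shift by $\eta$ on $\K\Lambda$, and let $\cT$ be the algebra of
operators on $\K\Lambda$ generated by the $s_\eta$, $\sigma_\mu$ and $d_i$. It
has a basis consisting of the products of an $s_\eta$, a $\sigma_\mu$ and a
monomial in the $d_i$. For $a\in R_\beta$, the following hold on $A_c$:
\begin{equation}\label{eq:dictionary}
\begin{gathered}
a=a\otimes1,\quad c_\eta=\kappa_{-\eta}\otimes s_\eta,\quad
r_a=r_a\otimes\sigma_\beta,\quad r_{c_\eta}=1\otimes s_\eta,\\
e_i=\del_i\otimes1,\quad k_\mu=\kappa_\mu\otimes\sigma_\mu,\quad
\sigma_\mu=1\otimes\sigma_\mu,\quad h_i=h_i\otimes1,\quad d_i=1\otimes d_i.
\end{gathered}
\end{equation}
Put
\[
\cA=\cD\otimes\cT,\qquad
\cA^e=\bigoplus_{\eta\in\Lambda}B^e\kappa_\eta\otimes s_\eta\Sigma,\qquad
\cA_0=\sum_{\mu\in X_0}\cA^ek_\mu.
\]
These are subalgebras of $\End_\K(A_c)$.

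\begin{lemma}\label{lem:cell}
\begin{enumerate}
\item Restriction $\cA\to\Hom_\K(A,A_c)$ is injective. We use it to identify
operators on $A$ with their extensions in $\cA$, when these exist.
\item $\cA$ is a free left $\cA^e$-module with basis $\{k_\mu y\}$, where
$\mu\in X_0$ and $y$ runs through the monomials of $L$.
\item $D^e\subseteq\cA^e$, and for each $\phi\in\cA^e$ there exists
$\eta\in\Lambda^+$ with $c_\eta\phi\in D^e$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) An element of $\cA$ of degree $\eta$ has the form
$\sum_j\theta_j\otimes s_\eta p_j$, where the $p_j$ are linearly independent
exponential polynomials on $\Lambda$. If $a\in R$, then $ac_\xi\in A$ for all
$\xi$ in a translate of $\Lambda^+$, and the $p_j$ remain linearly independent
on that translate. So if the element kills $A$, every $\theta_j(a)$ is zero.

(2) This follows from Theorem~\ref{thm:R} and \eqref{eq:dictionary}.

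(3) By \eqref{eq:dictionary}, $\cA^e$ is spanned by the products
$\psi uk_{2\mu}\sigma_\nu$ with $\psi\in A_c$ and $u\in U^+$. This gives the
second assertion, and reduces the first to showing that $f_ik_i\in\cA^e$. Let
$\eta=\varpi_i$ and $\varphi=f_i(c_\eta)=x_ic_\eta$. Applying $f_i$ to
\eqref{eq:normal}, and then using \eqref{eq:normal} for $f_i(\psi)$, we obtain
\[
(1-q_i^{-2})\,c_\eta f_ik_i=r_\varphi\sigma_\eta k_{\alpha_i-\eta}-\varphi
\]
as operators on $A$. Here $r_\varphi=r_{x_i}\otimes s_\eta\sigma_{\alpha_i}$,
and $r_{x_i}\in B^e\kappa_{\alpha_i}$ by Proposition~\ref{prop:inner}(1). So
the right side lies in $\cA^e$, in which $c_\eta$ is invertible.
\end{proof}

\begin{proposition}\label{prop:cell}
We have $D_q(A)\subseteq\cA$. In particular, for each $\theta\in D_q(A)$ there
exists $\eta\in\Lambda^+$ with $c_\eta\theta\in DL$.
\end{proposition}
\begin{proof}
By \eqref{eq:dictionary} and Lemmas~\ref{lem:criterion} and \ref{lem:cell}, it
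suffices to show that every derivation $\delta:A_c\to\cA$ is inner. As an
$R$-bimodule, $\cA$ is a direct sum of copies of $\cD$, and $R$ is finitely
generated. By Theorem~\ref{thm:R} we may therefore assume that $\delta(R)=0$.

By \eqref{eq:normal}, $z_\eta=\delta(c_\eta)c_\eta^{-1}$ then lies in the
centralizer $Z$ of $R$ in $\cA$, and
$z_{\eta+\eta'}=z_\eta+c_\eta z_{\eta'}c_\eta^{-1}$. Thus $z$ is a $1$-cocycle
for the action of $\Lambda$ on $Z$ by conjugation. Now
$Z=\{r_a:a\in R\}\otimes\cT$. By \eqref{eq:dictionary}, it is a direct sum of
$\Lambda$-modules of the form $\K[d_1,\dots,d_\ell]$, on which $\eta$ acts as
$q^{(\eta,\nu)}$ times translation by $-\eta$, for some fixed $\nu\in\Lambda$.

The first cohomology of each such module vanishes. If $\nu\neq0$, this is
because some $\eta$ acts by an operator $g$ with $g-1$ invertible. If $\nu=0$,
it is because a compatible system of difference equations
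$p(\xi+\varpi_i)-p(\xi)=p_i(\xi)$, with polynomial right sides, has a
polynomial solution. Hence $z_\eta=y-c_\eta yc_\eta^{-1}$ for some $y\in Z$,
and $\delta$ is the inner derivation given by $y$.
\end{proof}

\subsection{The algebra $D_q(A)$}
To pass from the big cell to the whole flag manifold we also use the opposite
cell.

\begin{lemma}\label{lem:opp}
For each $\theta\in D_q(A)$ there exists $\eta\in\Lambda^+$ with
$c'_\eta\theta\in DL$.
\end{lemma}
\begin{proof}
The elements $\bar e_i=f_ik_i$, $\bar f_i=k_i^{-1}e_i$ and $\bar k_\mu=k_\mu$
satisfy the defining relations and the coproduct formulae of $U$ with $q$
replaced by $q^{-1}$. They identify the Hopf algebra $U$ with $U_{q^{-1}}(\g)$.
Under this identification weights change sign, and $A(\xi)$ becomes the simple
module with highest weight $-w_0\xi$ and highest weight vector $c'_\xi$, where
$w_0$ is the longest element of the Weyl group. Regrade $A$ by $-w_0$. It then
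has, for $q^{-1}$, all the properties listed at the start of this section, and
these are the only properties of $A$ that we have used. The set of operators
$\sigma_\mu$ is unchanged, and so are $D_q(A)$, $D$ and $L$. Now apply
Proposition~\ref{prop:cell}.
\end{proof}

\begin{theorem}\label{thm:A}
The multiplication map $D\otimes L\to D_q(A)$ is injective, and its cokernel is
$A$-torsion. Thus $D\otimes L$ and $D_q(A)$ define the same sheaf on the
quantized flag manifold.
\end{theorem}
\begin{proof}
Injectivity follows from Lemma~\ref{lem:cell}(2) and (3). Let
$\theta\in D_q(A)$. By Proposition~\ref{prop:cell} we can write
$\theta=\sum\phi_{\mu,y}k_\mu y$ in the basis of Lemma~\ref{lem:cell}(2). It is
enough to show that each coefficient $\phi=\phi_{\mu,y}$ satisfies
$A(\xi)\phi\subseteq D$ for some $\xi$.

Choose $\eta$ such that $c_\eta\theta$ and $c'_\eta\theta$ both lie in
$DL=\sum D^ek_\mu y$. By the uniqueness of the coefficients,
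\[
c_\eta\phi\in D^e\quad\text{and}\quad c'_\eta\phi\in D^e.
\]
The action of $U$ on $A$ gives a homomorphism $U\to\cA_0$, and hence an adjoint
action of $U$ on $\cA_0$. This action preserves $D$, fixes $\Sigma$ and
restricts to the given action on $A$. Both $\cA^e$ and $D^e$ are sums of weight
spaces for it, so we may assume that $\phi$ is a weight vector. By (U5), there
exists $\nu\in\Lambda^+$ such that, with $\psi=\phi k_{-2\nu}$, each of
$c_\eta\psi$ and $c'_\eta\psi$ generates a finite-dimensional $\ad(U)$-module.

Since $e_i(c_\eta)=0$ and $f_i(c'_\eta)=0$, we have
\[
\ad(e_i)^n(c_\eta\psi)=q^{n(\eta,\alpha_i)}c_\eta\ad(e_i)^n\psi,\qquad
\ad(f_i)^n(c'_\eta\psi)=c'_\eta\ad(f_i)^n\psi.
\]
The left sides vanish for large $n$, and $A_c$ is a domain. So $\psi$ is killed
by a power of each $\ad(e_i)$ and each $\ad(f_i)$. By (U2), the subspace
$F=\ad(U)\psi$ of $\cA_0$ is finite-dimensional. By Lemma~\ref{lem:cell}(3),
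$c_\xi F\subseteq D$ for some $\xi\in\Lambda^+$.

The set $\{\varphi\in A:\varphi F\subseteq D\}$ is a $U$-submodule of $A$,
because
\[
u(\varphi)\,g=\sum\ad(u_{(1)})\bigl(\varphi\,\ad(Su_{(2)})g\bigr)
\qquad(u\in U,\ g\in F).
\]
It contains $c_\xi$, so it contains $A(\xi)$. Hence $A(\xi)\psi\subseteq D$,
and therefore $A(\xi)\phi\subseteq D$.
\end{proof}

\subsection{The conjectures of Lunts and Rosenberg}
In this subsection $\K=\Q(q^{1/m_0})$, as in \cite{T1}. We refer to the
introduction of that paper, in the numbering of its arXiv version. For a graded
$A$-module $N$, let $\Gamma(N)$ be the space of global sections of the
associated sheaf. Explicitly, if $\bar N$ is $N$ modulo its $A$-torsion
submodule, then $\Gamma(N)$ is the direct limit of the spaces of degree zero
homomorphisms from the left ideals $A\cdot A(\xi)$ to $\bar N$. These left
ideals are finitely generated, so $\Gamma$ commutes with direct sums.

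For $\lambda\in\Lambda$, let $\K_\lambda$ be the one-dimensional
$\Sigma$-module on which $\sigma_\mu$ acts as $q^{(\mu,\lambda)}$, and put
\[
\widetilde D_\lambda=D_q(A)\otimes_\Sigma\K_\lambda,\qquad
D_\lambda=D\otimes_\Sigma\K_\lambda.
\]
Let $\cC_\lambda$ be the category of graded $D_q(A)$-modules on which
$\sigma_\mu$ acts in degree $\xi$ as $q^{(\mu,\lambda+\xi)}$, modulo those that
are $A$-torsion. The object $\widetilde D_\lambda$ represents $\Gamma$ on
$\cC_\lambda$, so $\Gamma(\widetilde D_\lambda)$ is an algebra. Let $J_\lambda$
be the annihilator in $U$ of the Verma module with highest weight $\lambda$.

The conjectures \cite[Conjectures 0.3 and 0.4]{T1} assert that the natural maps
$U/J_\lambda\to\widetilde D_\lambda(0)\to\Gamma(\widetilde D_\lambda)$ are
bijective for every $\lambda\in\Lambda$, and that, for $\lambda\in\Lambda^+$,
$\Gamma$ is an equivalence from $\cC_\lambda$ to the category of
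$U/J_\lambda$-modules. We shall use two known results.
\begin{enumerate}
\item[(T1)] If $\lambda\in\Lambda^+$, then $\Gamma$ is exact on $\cC_\lambda$
and kills no nonzero object (\cite{LR2} and \cite[Theorems 0.1 and 0.5]{T1}).
\item[(T2)] If $\lambda+\rho\in\Lambda^+$, then the natural maps
$U/J_\lambda\to D_\lambda(0)\to\Gamma(D_\lambda)$ are bijective
\cite[Theorem 0.6]{T1}.
\end{enumerate}

\begin{definition}
Let $\widetilde U_\lambda$ be the iterated skew polynomial ring over
$U/J_\lambda$ in commuting indeterminates
$h_1,\dots,h_\ell,d_1,\dots,d_\ell$, where the $d_i$ are central and
\[
[h_i,e_j]=-\delta_{ij}e_j,\qquad[h_i,f_j]=\delta_{ij}f_j,\qquad[h_i,k_\mu]=0.
\]
As $U$ is right and left Noetherian, so is $\widetilde U_\lambda$.
\end{definition}

\begin{theorem}\label{thm:BB}
Let $\g$ have no factor $\sltwo$, and let $\lambda\in\Lambda$.
\begin{enumerate}
\item $\Gamma(\widetilde D_\lambda)=\Gamma(D_\lambda)\otimes L$, and the
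natural map $U/J_\lambda\to\Gamma(\widetilde D_\lambda)$ is not surjective.
\item If $\lambda+\rho\in\Lambda^+$, then
$\Gamma(\widetilde D_\lambda)\cong\widetilde U_\lambda$ as algebras.
\item If $\lambda\in\Lambda^+$, then $\Gamma$ is an equivalence from
$\cC_\lambda$ to the category of left $\widetilde U_\lambda$-modules. This
category is not equivalent to the category of left $U/J_\lambda$-modules.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) Let $N=D_q(A)/DL$. It is an $(A,\Sigma)$-bimodule, and it is $A$-torsion by
Theorem~\ref{thm:A}. The modules $\Tor^\Sigma_j(N,\K_\lambda)$ are computed by
a Koszul complex, so they are also $A$-torsion. Since $L$ commutes with
$\Sigma$, it follows that the natural map
$D_\lambda\otimes L\to\widetilde D_\lambda$ has $A$-torsion kernel and
cokernel. As $\Gamma$ commutes with direct sums,
$\Gamma(\widetilde D_\lambda)=\Gamma(D_\lambda)\otimes L$.

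The image of $U/J_\lambda$ lies in $\Gamma(D_\lambda)\otimes1$, so it remains
to see that $\Gamma(D_\lambda)\neq0$. The generator of $D_\lambda$ has nonzero
image in
\[
\cA_0\otimes_\Sigma\K_\lambda\cong\bigoplus_{\eta\in\Lambda}\cD_0\otimes s_\eta,
\]
where every $c_\eta$ acts bijectively. It is therefore not $A$-torsion.

(2) The Euler derivations satisfy the defining relations of
$\widetilde U_\lambda$, so there are algebra homomorphisms
$\widetilde U_\lambda\to\widetilde D_\lambda(0)\to
\Gamma(\widetilde D_\lambda)$. Their composite is bijective by (1) and (T2).

(3) By (T1), $\widetilde D_\lambda$ is a projective generator of $\cC_\lambda$,
and the functor that it represents commutes with direct sums. So that functor
is an equivalence onto the category of modules over
$\Gamma(\widetilde D_\lambda)\cong\widetilde U_\lambda$. The centre of
$U/J_\lambda$ is $\K$, because this algebra acts faithfully on a Verma module.
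The centre of $\widetilde U_\lambda$ contains the nonzero non-unit $d_1$. Hence
the two rings are not Morita equivalent.
\end{proof}

\begin{remark}
Theorem~\ref{thm:A} determines $D_q(A)$ up to $A$-torsion, which is all that is
visible on the flag manifold. We have not decided whether the graded algebra
$D_q(A)$ is itself Noetherian. For $\g=\sltwo$ the algebra $A$ is a quantum
plane, so this is the higher rank form of a question raised in \cite{IJ}.
\end{remark}

\begin{thebibliography}{McCR}

\bibitem[BK]{BK} E. Backelin and K. Kremnizer, \emph{Quantum flag varieties,
equivariant quantum $\mathcal D$-modules, and localization of quantum groups},
Adv. Math. \textbf{203} (2006), 408--429.

\bibitem[BG]{BG} K. A. Brown and K. R. Goodearl, \emph{Lectures on algebraic
quantum groups}, Birkh\"auser, Basel, 2002.

\bibitem[Fe]{Fe} S. L. Fernando, \emph{Lie algebra modules with
finite-dimensional weight spaces, I}, Trans. Amer. Math. Soc. \textbf{322}
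(1990), 757--781.

\bibitem[GK]{GK} V. Ginzburg and S. Kumar, \emph{Cohomology of quantum groups
at roots of unity}, Duke Math. J. \textbf{69} (1993), 179--198.

\bibitem[IJ]{IJ} U. N. Iyer and D. A. Jordan, \emph{Noetherian algebras of
quantum differential operators}, arXiv:1612.00832.

\bibitem[IM1]{IM1} U. N. Iyer and T. C. McCune, \emph{Quantum differential
operators on $\K[x]$}, Internat. J. Math. \textbf{13} (2002), 395--413.

\bibitem[IM2]{IM2} U. N. Iyer and T. C. McCune, \emph{Quantum differential
operators on the quantum plane}, J. Algebra \textbf{260} (2003), 577--591.

\bibitem[Ja]{Ja} J. C. Jantzen, \emph{Lectures on quantum groups}, Amer. Math.
Soc., Providence, RI, 1996.

\bibitem[Jo1]{Jo1} A. Joseph, \emph{Faithfully flat embeddings for minimal
primitive quotients of quantized enveloping algebras}, Israel Math. Conf. Proc.
\textbf{7} (1993), 79--106.

\bibitem[Jo2]{Jo2} A. Joseph, \emph{Quantum groups and their primitive ideals},
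Springer, Berlin, 1995.

\bibitem[Ka]{Ka} M. Kashiwara, \emph{On crystal bases of the $Q$-analogue of
universal enveloping algebras}, Duke Math. J. \textbf{63} (1991), 465--516.

\bibitem[LLO]{LLO} S. Launois, S. A. Lopes and I. Oppong, \emph{Derivations and
Hochschild cohomology of quantum nilpotent algebras}, arXiv:2505.06205.

\bibitem[LR1]{LR1} V. A. Lunts and A. L. Rosenberg, \emph{Differential
operators on noncommutative rings}, Selecta Math. (N.S.) \textbf{3} (1997),
335--359.

\bibitem[LR2]{LR2} V. A. Lunts and A. L. Rosenberg, \emph{Localization for
quantum groups}, Selecta Math. (N.S.) \textbf{5} (1999), 123--159.

\bibitem[Lu]{Lu} G. Lusztig, \emph{Introduction to quantum groups},
Birkh\"auser, Boston, 1993.

\bibitem[McCR]{McCR} J. C. McConnell and J. C. Robson, \emph{Noncommutative
Noetherian rings}, revised edition, Amer. Math. Soc., Providence, RI, 2001.

\bibitem[T1]{T1} T. Tanisaki, \emph{The Beilinson--Bernstein correspondence for
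quantized enveloping algebras}, Math. Z. \textbf{250} (2005), 299--361;
arXiv:math/0309349.

\bibitem[T2]{T2} T. Tanisaki, \emph{The ring of differential operators on a
quantized flag manifold}, arXiv:2407.15052.

\end{thebibliography}

\end{document}
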